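# A short proof of the Małecki–Pérez limit theorem for random matrix flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Małecki and Pérez proved that the empirical spectral measures of a general class of matrix diffusions are tight, and that their limit points solve an explicit nonlinear equation. The coefficients are only continuous, and eigenvalues may collide. We give a short self-contained proof. Itô's formula for the matrix itself and two maximal inequalities give a single estimate. Tightness and the limit equation then follow together from a deterministic compactness lemma. The proof needs a second moment of the initial spectrum instead of an eighth. A separate final section shows that tightness needs no moment at all.

## 1. The theorem and its background

Let $\mathbb F=\mathbb R$ and $\beta=1$, or $\mathbb F=\mathbb C$ and $\beta=2$. Let $W$ be a standard Brownian motion in the real Euclidean space $\mathbb F^{n\times n}$, with inner product $\operatorname{Re}\operatorname{Tr}AB^*$. Let $X^n$ be any self-adjoint solution of

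$$
dX=\frac1{\sqrt n}\Big(g_n(X)\,dW\,h_n(X)+h_n(X)\,dW^*\,g_n(X)\Big)+\frac1n\,b_n(X)\,dt. \tag{1}
$$

The initial matrix may be random. The functions $g_n,h_n,b_n:\mathbb R\to\mathbb R$ are continuous, act spectrally, and satisfy

$$
g_n^2(x)+h_n^2(x)\le K(1+|x|),\qquad |b_n(x)|/n\le K(1+|x|). \tag{2}
$$

To identify limits we also assume that

$$
g_n^2\to g^2,\qquad h_n^2\to h^2,\qquad b_n/n\to b\qquad\text{locally uniformly.} \tag{3}
$$

Let $\mu^n_t=\frac1n\sum_i\delta_{\lambda_i(X^n_t)}$. Write $\mathcal P$ for the probability measures on $\mathbb R$ with the weak topology, and $\langle\rho,f\rangle=\int f\,d\rho$. The norm on $C_b^2$ is $\max(\|f\|_\infty,\|f'\|_\infty,\|f''\|_\infty)$. For $f\in C^2$ put

$$
f'[x,y]=\int_0^1f''(\theta x+(1-\theta)y)\,d\theta .
$$

This equals $(f'(x)-f'(y))/(x-y)$ for $x\ne y$, and $f''(x)$ for $x=y$. The limit equation is

$$
\langle\mu_t,f\rangle=\langle\mu_0,f\rangle+\int_0^tL(\mu_s,f)\,ds, \tag{4}
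$$

where

$$
L(\rho,f)=\langle\rho,bf'\rangle+\beta\iint f'[x,y]\,g^2(x)h^2(y)\,\rho(dx)\rho(dy).
$$

By symmetry, the last term equals $\frac\beta2\iint f'[x,y]\,G(x,y)\,\rho(dx)\rho(dy)$ with $G(x,y)=g^2(x)h^2(y)+g^2(y)h^2(x)$. This is the form used in [1].

**Theorem 1.** *Assume (2) and $m:=\sup_n\mathbb E\langle\mu_0^n,1+x^2\rangle<\infty$.*

*(a) The laws of the processes $\mu^n$ are tight in $C(\mathbb R_+,\mathcal P)$.*

*(b) Assume also (3), and let $\mu$ be the limit in law of a subsequence. Almost surely, $\langle\mu_t,x^2\rangle$ is locally bounded in $t$, and (4) holds for all $t\ge0$ and all $f\in C_b^2$.*

*(c) Assume moreover that $\mu_0^n$ converges in probability to some $\mu_0\in\mathcal P$, and that (4) has only one solution starting from $\mu_0$. Then $\mu^n$ converges to that solution in probability in $C(\mathbb R_+,\mathcal P)$.*

The main theorem of Małecki and Pérez [1, Theorem 1] gives these conclusions under the stronger hypothesis $\sup_n\langle\mu_0^n,x^8\rangle<\infty$. Convergence of the initial measures in (c) is implicit there, and is clearly necessary. As in [1], we assume neither uniqueness for (1) nor absence of collisions.

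### Previous results

Dyson-type systems were treated by Chan [2], Rogers and Shi [3], and Cépa and Lépingle [4]. Wishart processes were treated by Cabanal-Duvillard and Guionnet [5]. See also [6, §4.3] and the survey [7].

At the same time as [1], Song, Yao and Yuan [8] studied the real case of (1). They prove almost sure relative compactness using a confining function such as $\log(1+x^2)$, and obtain the limit equation for the Stieltjes transform. They assume that the eigenvalue SDE has a non-colliding strong solution, and they estimate Hölder moduli with the Burkholder–Davis–Gundy (BDG) inequality. The recent extension to nonlinear expectations [9] also assumes non-collision. The proof in [1] is the only one I know of the theorem in full generality.

### What is new

The main contribution is the proof in Section 2. It compares with the proof in the arXiv version of [1] as follows.

| Task | In [1] | Here |
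|---|---|---|
| Decomposing $\langle\mu^n_t,f\rangle$ | The singular eigenvalue SDE of [10], SDEs for symmetric polynomials, and continuation across collisions | Itô's formula for the matrix, evaluated in one basis |
| A priori bounds | Gronwall estimates for even moments up to order eight | One supermartingale, built from the second moment |
| Tightness | Four fourth-moment increment estimates, BDG, Kolmogorov's criterion, and passage from scalar to measure-valued processes | Arzelà–Ascoli, with no estimate of martingale increments |
| Limit equation | A separate argument using Borel–Cantelli and a three-term splitting | The same deterministic lemma that gives tightness |

The eighth moment enters [1] as the fourth power of a drift with quadratic growth, so it disappears along with Kolmogorov's criterion. Section 3, which is not needed for Theorem 1, gives a necessary and sufficient condition for tightness.

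The individual ingredients are classical. Formula (5) below is the trace form of the Daleckii–Krein formula [11, Ch. V]. Nikitopoulos [12, Corollary A.12] gives a general Itô formula for such traces. Splitting countably many observables into an equicontinuous drift and a small martingale follows Rogers and Shi [3]; see also [13, 14]. The supermartingale is the usual Lyapunov function device of Khasminskii.

None of these works is used as a black box. We use only Itô's formula, the martingale maximal inequalities, the Weierstrass and Arzelà–Ascoli theorems, and basic facts on weak convergence [15].

## 2. Proof of Theorem 1

A family of laws on $C(\mathbb R_+,\mathcal P)$ is tight if its restrictions to every $[0,T]$ are tight. We therefore fix $T\in\mathbb N$ and work in the Polish space $\mathcal C=C([0,T],\mathcal P)$.

### Step 1. Itô's formula

For a measure $\rho$ and a path $\nu\in\mathcal C$, define, whenever the integrals exist,

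$$
L_n(\rho,f)=\Big\langle\rho,\frac{b_n}{n}f'\Big\rangle+\beta\iint f'[x,y]\,g_n^2(x)h_n^2(y)\,\rho(dx)\rho(dy)+\frac{2-\beta}{n}\langle\rho,f''g_n^2h_n^2\rangle,
$$

$$
M^{n,f}_t(\nu)=\langle\nu_t,f\rangle-\langle\nu_0,f\rangle-\int_0^tL_n(\nu_s,f)\,ds .
$$

**Lemma 1.** *For every $f\in C^2(\mathbb R)$, the process $M=M^{n,f}(\mu^n)$ is a continuous local martingale with*

$$
d[M]_t=4n^{-2}\langle\mu^n_t,(f'g_nh_n)^2\rangle\,dt .
$$

*Proof.* For self-adjoint $X$ let $F(X)=\frac1n\operatorname{Tr}f(X)$. Take an orthonormal basis of $\mathbb F^n$ with $Xu_i=\lambda_iu_i$. For self-adjoint $H$ write $H_{ij}=u_i^*Hu_j$. We claim that $F$ is $C^2$, with

$$
DF(X)[H]=\frac1n\sum_if'(\lambda_i)H_{ii},\qquad D^2F(X)[H,H]=\frac1n\sum_{i,j}f'[\lambda_i,\lambda_j]\,|H_{ij}|^2. \tag{5}
$$

For $f(x)=x^k$ the two derivatives are $\frac kn\operatorname{Tr}X^{k-1}H$ and $\frac kn\sum_{l=0}^{k-2}\operatorname{Tr}X^lHX^{k-2-l}H$, which agree with (5). For general $f$, take polynomials converging to $f$ locally uniformly together with two derivatives. By (5), the corresponding trace functions and their first two derivatives converge uniformly on bounded sets. This proves the claim.

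Put $\sigma E=n^{-1/2}\big(g_n(X)Eh_n(X)+h_n(X)E^*g_n(X)\big)$. Itô's formula gives

$$
dF(X)=dN+\Big(DF\big[b_n(X)/n\big]+\frac12\sum_ED^2F[\sigma E,\sigma E]\Big)dt,\qquad d[N]=\sum_E\big(DF[\sigma E]\big)^2dt .
$$

Here $N$ is a continuous local martingale with $N_0=0$, and $E$ runs over a real orthonormal basis of $\mathbb F^{n\times n}$.

Both sums are traces of quadratic forms. At each given $X$ we may therefore evaluate them in any orthonormal basis, and no eigenvector has to be followed in time. Choose $E=\varepsilon u_iu_j^*$, where $\varepsilon=1$ if $\beta=1$ and $\varepsilon\in\{1,\mathrm i\}$ if $\beta=2$. Then

$$
\sigma E=n^{-1/2}g_n(\lambda_i)h_n(\lambda_j)\,(E+E^*).
$$

If $i\ne j$, the only nonzero entries of $E+E^*$ in the eigenbasis are at $(i,j)$ and $(j,i)$, and both have modulus one. If $i=j$, then $E+E^*$ equals $2u_iu_i^*$ for $\varepsilon=1$ and vanishes for $\varepsilon=\mathrm i$. So (5) gives

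$$
\frac12\sum_ED^2F[\sigma E,\sigma E]=\frac{\beta}{n^2}\sum_{i\ne j}f'[\lambda_i,\lambda_j]\,g_n^2(\lambda_i)h_n^2(\lambda_j)+\frac2{n^2}\sum_i(f''g_n^2h_n^2)(\lambda_i),
$$

$$
\sum_E\big(DF[\sigma E]\big)^2=\frac4{n^3}\sum_i(f'g_nh_n)^2(\lambda_i).
$$

Thus the drift of $F(X^n_t)=\langle\mu^n_t,f\rangle$ is $L_n(\mu^n_t,f)$, and $M=N$ has the stated quadratic variation. ∎

### Step 2. The estimate

Put

$$
w(x)=\sqrt{1+x^2},\qquad V(\rho)=\langle\rho,w^2\rangle,\qquad\kappa=\sqrt2K,\qquad c=2\kappa+4\kappa^2 .
$$

By (2), each of $g_n^2$, $h_n^2$ and $|b_n|/n$ is at most $\kappa w$. Since $\langle\rho,w\rangle^2\le V(\rho)$, it follows that

$$
|L_n(\rho,f)|\le c\,V(\rho)\qquad\text{whenever }|f'|\le2w\text{ and }|f''|\le2. \tag{6}
$$

Let $(f_k)_{k\ge1}$ be a dense sequence in the unit ball of $C_c^2$, for the $C_b^2$ norm. The weak topology on $\mathcal P$ is metrized by

$$
d(\rho,\rho')=\sum_k2^{-k}|\langle\rho-\rho',f_k\rangle| .
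$$

For $R\ge1$, let $A_n=A_n(R)$ be the Borel set of paths $\nu\in\mathcal C$ such that

$$
\sup_{t\le T}V(\nu_t)\le R\qquad\text{and}\qquad\sum_k2^{-k}\sup_{t\le T}\big|M^{n,f_k}_t(\nu)\big|\le\frac Rn. \tag{7}
$$

**Lemma 2.** *There is a constant $C=C(K,T,m)$ such that $\mathbb P(\mu^n\notin A_n)\le C/R$ for all $n$ and $R$.*

*Proof.* Apply Lemma 1 and (6) to $f(x)=1+x^2$. They show that $e^{-ct}V(\mu_t^n)$ is a nonnegative local supermartingale, hence a supermartingale. This and the maximal inequality give

$$
\mathbb E\,V(\mu_t^n)\le me^{ct},\qquad\mathbb P\Big(\sup_{t\le T}V(\mu^n_t)>R\Big)\le\frac{me^{cT}}R. \tag{8}
$$

By Doob's $L^2$ inequality and Lemma 1,

$$
\mathbb E\sup_{t\le T}\big|M_t^{n,f_k}(\mu^n)\big|^2\le\frac{16\kappa^2}{n^2}\int_0^T\mathbb E\,V(\mu_t^n)\,dt\le\frac{16\kappa^2Tme^{cT}}{n^2}.
$$

So for $\nu=\mu^n$, the sum in (7) has expectation at most $4\kappa(Tme^{cT})^{1/2}/n$. Markov's inequality completes the proof. ∎

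Since $V(\mu^n_t)=1+\frac1n\operatorname{Tr}(X^n_t)^2$, the bound (8), applied up to the exit time from a large ball, also shows that solutions of (1) cannot explode.

### Step 3. A deterministic lemma

**Lemma 3.** *Fix $R$, and let $\nu^j\in A_{n_j}$ with $n_j\to\infty$. Then $(\nu^j)$ is relatively compact in $\mathcal C$. Under (3), every limit point $\nu$ satisfies $V(\nu_t)\le R$ and (4), for all $t\le T$ and $f\in C_b^2$.*

*Proof.* All the measures $\nu^j_t$ lie in $\{V\le R\}$. This set is closed and tight, hence compact. By (6) and (7),

$$
d(\nu^j_t,\nu^j_s)\le cR\,|t-s|+2R/n_j .
$$

The last term tends to zero and each $\nu^j$ is uniformly continuous, so the sequence is equicontinuous. The Arzelà–Ascoli theorem gives relative compactness.

Now assume (3) and pass to a subsequence with $\nu^j\to\nu$. Fix $f=f_k$ and $s\le T$. The third term of $L_{n_j}(\nu^j_s,f)$ is at most $\kappa^2R/n_j$ in absolute value. The first two terms together are the integral against $\nu_s^j\otimes\nu_s^j$ of

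$$
\psi_j(x,y)=\frac{b_{n_j}(x)}{n_j}f'(x)+\beta f'[x,y]\,g_{n_j}^2(x)h_{n_j}^2(y).
$$

These continuous functions converge locally uniformly to the corresponding integrand $\psi$ for $L$, and $\nu_s^j\otimes\nu_s^j\to\nu_s\otimes\nu_s$ weakly. Hence the law of $\psi_j$ under $\nu_s^j\otimes\nu_s^j$ converges to the law of $\psi$ under $\nu_s\otimes\nu_s$.

Since $|\psi_j(x,y)|\le c\,w(x)w(y)$, these laws have second moments at most $c^2R^2$, so their means converge too. Thus $L_{n_j}(\nu^j_s,f)\to L(\nu_s,f)$, boundedly in $s$ by (6). Also $|M_t^{n_j,f_k}(\nu^j)|\le2^kR/n_j\to0$. Therefore $\nu$ satisfies (4) for every $f_k$.

Finally let $f\in C_b^2$, and take $\chi\in C_c^2$ equal to $1$ near $0$. The functions $f\chi(\cdot/r)$, $r\in\mathbb N$, are bounded in $C_b^2$. By linearity we may assume their norms are at most $1$. Choose $f_{k_r}$ within distance $1/r$ of $f\chi(\cdot/r)$. Then $f_{k_r}\to f$ locally uniformly together with two derivatives. Dominated convergence, with the bound $c\,w(x)w(y)$, gives (4) for $f$. ∎

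### Step 4. Conclusion

**(a)** A Borel probability measure on a Polish space is inner regular with respect to compact sets. So Lemma 2 provides compact sets $B_n\subset A_n$ with $\mathbb P(\mu^n\notin B_n)\le2C/R$.

A sequence in $\bigcup_nB_n$ either has infinitely many terms in a single $B_n$, or has a subsequence to which Lemma 3 applies. Hence the closure of $\bigcup_nB_n$ is compact. Each $\mu^n$ lies in it with probability at least $1-2C/R$, and $R$ is arbitrary.

**(b)** Let $S_N$ be the closure of $\bigcup_{n\ge N}A_n$. Lemma 2 and the portmanteau theorem give $\mathbb P(\mu\in S_N)\ge1-C/R$. The sets $S_N$ decrease, so

$$
\mathbb P\Big(\mu\in\bigcap_NS_N\Big)\ge1-C/R .
$$

Every path in this intersection is a limit of paths $\nu^j\in A_{n_j}$ with $n_j\to\infty$, so Lemma 3 applies to it. Let $R\to\infty$, and then let $T$ run through $\mathbb N$.

**(c)** By (a), every subsequence has a further subsequence that converges in law. Its limit starts from $\mu_0$, and by (b) it equals the unique solution almost surely. So the whole sequence converges in law to a deterministic limit, and hence in probability. ∎

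## 3. A complement: tightness without moments

Replacing $1+x^2$ by a function adapted to the initial data gives the exact condition for tightness.

**Theorem 2.** *Assume (2). The laws of $\mu^n$ are tight in $C(\mathbb R_+,\mathcal P)$ if and only if the measures $\mathbb E\mu_0^n$ are tight on $\mathbb R$. In that case, under (3), every subsequential limit $\mu$ almost surely satisfies (4) for all $t\ge0$ and all $f\in C_c^2$. On the event $\langle\mu_0,|x|\rangle<\infty$, it does so for all $f\in C_b^2$.*

The first-moment condition in the last sentence cannot be dropped. Without it, the drift integral need not exist when $g=h=0$, $b(x)=x$, and $f$ is $\sin$ or $\cos$.

*Proof.* Necessity follows from Prokhorov's theorem at time $0$. For sufficiency, say that $\phi\ge0$ *controls* $f$ if

$$
w|f'|\le2\phi\qquad\text{and}\qquad w(x)w(y)\,|f'[x,y]|\le\phi(x)+\phi(y).
$$

As in (6), this implies $|L_n(\rho,f)|\le c\langle\rho,\phi\rangle$, and the same bound for $L$. We need two examples.

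First, a $C^2$ function $f$ supported in $[-a,a]$ is controlled by a constant $C_a\|f\|_{C_b^2}$. Indeed, $f'[x,y]$ is bounded by $\|f''\|_\infty$ and vanishes when $|x|,|y|>a$. When $|x|\le a<|y|$, it is bounded by $\|f'\|_\infty/(|y|-a)$.

Second, for $r\in\mathbb N$ the function $q_r(x)=(1+x^2)/(r^2+x^2)$ controls itself. With $z(x)=(x-\mathrm ir)^{-1}$ we have $q_r=1-\frac{r^2-1}{r}\operatorname{Im}z$, so

$$
q_r'(x)=\frac{2(r^2-1)x}{(r^2+x^2)^2},\qquad q_r'[x,y]=-\frac{r^2-1}{r}\operatorname{Im}\Big(z(x)z(y)\big(z(x)+z(y)\big)\Big).
$$

The first formula gives $w|q_r'|\le2q_r$. Since $|z|\le1/r$ and $w|z|=\sqrt{q_r}$, the second gives

$$
w(x)w(y)\,|q_r'[x,y]|\le2\sqrt{q_r(x)q_r(y)}\le q_r(x)+q_r(y).
$$

We have $q_r\le\min(1,w^2/r^2)$. So tightness of $\mathbb E\mu_0^n$ gives integers $r_1<r_2<\cdots$ with $\sup_n\mathbb E\langle\mu_0^n,q_{r_j}\rangle\le2^{-j}$. Put $\phi=1+\sum_jq_{r_j}$. By the bounds above, this series converges locally uniformly together with two derivatives, and $\phi$ controls itself. Moreover $\sup_n\mathbb E\langle\mu_0^n,\phi\rangle\le2$. Since each $q_r$ tends to $1$ at infinity, $\phi(x)\to\infty$ as $|x|\to\infty$.

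Now make two changes in Step 2. Take $V(\rho)=\langle\rho,\phi\rangle$. Let $(f_k)$ list all the $q_r$ and, for each $a\in\mathbb N$, a countable dense subset of the $C^2$ functions supported in $[-a,a]$. Multiply each $f_k$ by a positive constant so that $|f_k|\le1$ and the constant $1$ controls $f_k$.

The sets $\{V\le R\}$ are still compact, and $d$ still metrizes $\mathcal P$. The estimates become

$$
|L_n(\rho,\phi)|\le cV(\rho),\qquad|L_n(\rho,f_k)|\le c,\qquad d\big[M^{n,f_k}(\mu^n)\big]_t\le16\kappa^2n^{-2}\,dt .
$$

In Lemma 3 we now have $|\psi_j|\le c$, and the third term of $L_n$ is at most $c/n$ in absolute value. Steps 2–4, without the last paragraph of the proof of Lemma 3, therefore give tightness and (4) for every $f_k$. By density and the first example, (4) holds for all $f\in C_c^2$.

Finally, (4) for $q_r$ and Gronwall's inequality give $\langle\mu_t,q_r\rangle\le e^{ct}\langle\mu_0,q_r\rangle$. Up to absolute constants,

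$$
\sum_{r\ge1}q_r(x)\asymp w(x)^2\sum_{r\ge1}(r+|x|)^{-2}\asymp w(x).
$$

Summing over $r$ shows that $\langle\mu_t,w\rangle$ is locally bounded in $t$ whenever $\langle\mu_0,w\rangle<\infty$. For $f\in C_b^2$, apply (4) to the cutoffs $f\chi(\cdot/r)$ and let $r\to\infty$. The integrands are dominated by a constant multiple of $w(x)w(y)$, so (4) holds for $f$. ∎
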